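\documentclass[prb,aps,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\I}{{\rm Im}\,}
\newcommand{\R}{{\rm Re}\,}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\PP}{\mathbb{P}}
\begin{document}
\title{Anderson localization of light by loss or gain in three-dimensional
disordered media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We prove that scalar waves in a 3-dimensional dielectric of randomly placed
spheres possess exponentially localized modes when scatterers and background
have different loss angles. The only further ingredient is an arbitrarily weak
sub-wavelength noise in the dielectric constant. At any contrast, filling
fraction and frequency, the modes of highest gain are localized. In a weakly
scattering medium all modes are localized, except possibly those whose decay
rate differs from that of the averaged medium by less than the elastic
scattering rate, up to logarithms. The localization length can be
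parametrically shorter than the scattering mean free path. The proof rests on a
resonance estimate for non-Hermitian wave operators which follows from
reciprocity. Consequences for the lasing modes of random lasers are discussed.
\end{abstract}
\maketitle

\section{Introduction}

The role of absorption has accompanied the search for Anderson localization (AL)
\cite{And58} of light from its beginning. \cite{John84} Amplifying media add a
second puzzle. Random lasers emit coherently from small spots, \cite{Cao00}
although their mean free path $\ell$ can be much longer than the wavelength.
Rare preformed cavities are one of the explanations offered.
\cite{Apalkov02,Andreasen11} Frank, Lubatsch and Kroha (FLK) \cite{FLK06}
addressed both problems by extending the selfconsistent theory of localization
\cite{Vol80} to complex dielectric constants. They obtained an intensity
correlation length $\xi_a$ that may fall below $\ell$, and related it to the
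size of lasing modes. \cite{FLK06,FLK09} They also concluded that loss or gain
rules out truly localized modes.

Later work points the other way. A random imaginary index localizes light in
waveguide arrays. \cite{Basiri14} Numerical studies find Anderson transitions in
non-Hermitian lattices in $d=3$, \cite{Huang20,Luo21} and a mobility edge in the
decay rate for point scatterers. \cite{Celardo24} Optimal-fluctuation arguments
predict tail states at the rim of a complex spectrum, \cite{Izyumov99,Sil01} and
such states can dominate the dynamics. \cite{Longhi24,Li24} In $d=1$ the
localization length has been expanded at weak complex disorder. \cite{Kok26}
Proofs of AL for classical waves in $d=3$, on the other hand, concern lossless
media near a photonic band edge. \cite{FK96} They use the spectral theorem, which
fails with loss or gain. The Green's function may then be large far from every
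eigenvalue, and approximate modes need not be close to true ones.
\cite{Davies00} We know of no proof of AL for a continuum medium with random
loss or gain in $d=3$.

Here we give such a proof. We use the medium of FLK, supplemented by an
arbitrarily weak noise, and make no closure approximation. There are three
central results. (1) If scatterers and background have different loss angles,
the modes of highest gain are exponentially localized. No band gap and no
Ioffe-Regel condition is needed. (2) At weak contrast, localization holds in the
whole complex spectrum outside a strip whose relative width vanishes with the
contrast. The localization length can be much shorter than $\ell$. (3) These
modes exist in the infinite medium, with positive density. In particular, a
weakly scattering medium that amplifies in one constituent and absorbs
sufficiently on average has growing modes, and all of them are localized.

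\section{Model and Resonance Theory}

Spheres of radius $r_0$ are centered at the points of a homogeneous Poisson
process. The dielectric constant is $\epsilon_s$ on their union and $\epsilon_b$
elsewhere, with $\R\epsilon_{s,b}>0$. The time dependence is $e^{-i\omega t}$,
so $\I\epsilon<0$ means gain. We assume different loss angles and rename the
two constants $\epsilon_1,\epsilon_2$ such that
$\arg\epsilon_1<\arg\epsilon_2$. Phase 1 may be either the background or the
scatterers. Let $S(\vec r\,)$ be the indicator function of phase 2, and put
\[
\nu=\langle S\rangle\in(0,1),\qquad \kappa=\epsilon_2/\epsilon_1-1,\qquad
\I\kappa>0 .
\]
To describe residual fluctuations of index and gain we divide space into cubic
cells $j\in\mathbb Z^3$ with indicator functions $\chi_j$. The cell size is the
unit of length. With $\epsilon=\epsilon_1U$ and $z=\epsilon_1\omega^2/c^2$ the
scalar wave equation reads
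\begin{equation}
T(z)\Psi\equiv(-\nabla^2-zU)\Psi=0,\qquad U=1+\kappa S+\sum_jv_j\chi_j .
\label{wave}
\end{equation}
The $v_j$ are independent of each other and of $S$. They are uniform in the
square $|\R v|,|\I v|\le w$, where $0<w\le1/2$. We fix a band
\[
\mathcal B=\{z:\ E_1\le\R z\le E_2,\ |\I z|\le E_1\},\qquad 0<E_1<E_2,
\]
and assume that the cells are smaller than the wavelength, in the sense that
$|z|(2+|\kappa|)\le1$ on $\mathcal B$. Then $|zU|\le1$. This does not restrict
the size of the spheres relative to the wavelength.

We write $\|\Psi\|_j=\|\chi_j\Psi\|$ for the $L^2$ norm on a cell and $|j|$ for
the maximum norm. A {\em mode} is a nonzero solution of Eq.~(\ref{wave}) for
which $\|\Psi\|_j$ grows at most polynomially. Extended waves are thus included.
A normalizable mode obeys $\|\nabla\Psi\|^2=z\int U|\Psi|^2$. Up to angles
$O(w)$ it therefore lies in the wedge
\begin{equation}
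-\arg(1+\kappa)\le\arg z\le0 .
\label{wedge}
\end{equation}
At given $|\omega|$ the growth rate $\I\omega$ is largest at the edge
$\arg z=0$. The averaged medium, $\bar\epsilon=\epsilon_1(1+\nu\kappa)$, has its
plane waves on the line $\gamma(z)=0$, where
\[
\gamma(z)=\I[z(1+\nu\kappa)]=\I(\bar\epsilon\,\omega^2)/c^2 .
\]
Finally, let $\mu=\sqrt{1+\kappa}$ with $\R\mu>0$, and define $\alpha$ and a
family of angles by
\begin{equation}
e^{2i\alpha}=\frac{\mu+1}{\mu-1},\quad 0\le\R\alpha<\pi,\qquad
\vartheta_l=-2\arg(l\pi+\alpha)>0,\quad l=1,2,\dots
\label{rays}
\end{equation}

{\bf Theorem.} {\em Let the region $\mathcal R$ and the length $\xi$ be given by
one of the following, where $C$ is a sufficiently large constant.

(a) Arbitrary contrast: $w\le1/C$ and
\[
\mathcal R=\{z\in\mathcal B:\ |\I z|\le 1/(C\ln^2w)\},\qquad \xi=C .
\]

(b) Weak contrast: $|\kappa|\le1/C$, $w\le|\kappa|^2$ and
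\begin{equation}
\mathcal R=\{z\in\mathcal B:\ |\gamma(z)|\ge\Gamma\},\qquad \xi=C/\Gamma,\qquad
C|\kappa|^2\ln\frac1{|\kappa|}\ln\frac1w\le\Gamma\le\frac1C .
\label{caseb}
\end{equation}
Then the following holds with probability one.

(i) Every mode with $z\in\mathcal R$ obeys
$\|\Psi\|_j\le{\rm const}\cdot e^{-|j|/\xi}$.

(ii) Let $z_*$ be an interior point of $\mathcal R$ with
$\arg z_*=-\vartheta_l$, where $\vartheta_l<\arg(1+\kappa)$ and
$|l\pi+\alpha|>r_0|z_*|^{1/2}$. For every $\tau>0$, modes with $|z-z_*|<\tau$
occur with positive density in space.}

Here and below $C$ denotes constants which may change from line to line. They
depend on $E_1,E_2,r_0,\nu$ and, in case (a) only, on $\kappa$. They do not
depend on $w$, $\Gamma$ or the system size. We show in Sec.~\ref{disc} that
there are many points $z_*$ in both cases.

Let $\Lambda$ be a cube of $N=L^3$ cells and $G=G_\Lambda(z)=T(z)^{-1}$ its
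Green's function with Dirichlet conditions. We set $\|G\|=\infty$ if the inverse
does not exist. Three standard facts will be used. First, $|U|\le1/E_1$ and the
Neumann series give
\begin{equation}
\|G(z)\|\le A,\quad |z'-z|\le E_1/2A\quad\Longrightarrow\quad\|G(z')\|\le2A .
\label{stab}
\end{equation}
Second, $\|G\|\le A$ with $A\ge1$ implies the Combes-Thomas bound \cite{CT73}
\begin{equation}
\|\chi_jG\chi_{j'}\|\le2A\,e^{-(|j-j'|-1)/8A},
\label{CT}
\end{equation}
in a cube or in all space. Indeed, $\|\nabla G\|^2\le A^2+A$. Conjugation with
$e^{ax}$, $x$ a coordinate, adds $2a\partial_x-a^2$ to $T$, and
$\|(2a\partial_x-a^2)G\|\le1/2$ for $|a|=1/8A$. Third, for a solution of
Eq.~(\ref{wave}), $\|\nabla\Psi\|_j\le C\max_{|j'-j|\le1}\|\Psi\|_{j'}$. This
controls the commutator $[T,g]\Psi$ for a smooth cutoff function $g$.

The aim of this section is to bound the probability of a resonance, i.e.\ of a
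large $\|G\|$. The spheres provide the bound for $L\le1/w$ and the noise
provides it for $L\ge1/w$.

{\em Short scales.} We compare $S$ with its mean by matrix concentration.
Related bounds for random potentials appear in
Refs.~\onlinecite{Bourgain02,CM25,BDH25}. Let $F\ge0$ be a function of the
Dirichlet Laplacian that vanishes for $-\nabla^2>2$, so its rank is at most
$L^3$. Suppose $\|F^2\|\le b$ and $F^2(\vec r,\vec r\,)\le p$. Then
\begin{equation}
\|F(S-\nu)F\|\le C\sqrt{bp\ln L}\qquad\text{with probability at least }
1-L^{-51}.
\label{conc}
\end{equation}
To see this, put $X_j=F\chi_j(S-\nu)F$. These matrices are Hermitian with mean
zero. They obey $\|X_j\|\le\Tr F\chi_jF\le p$ and $X_j^2\le pF\chi_jF$, hence
$\sum_jX_j^2\le bp$. They are independent on each sublattice of spacing
$\lceil2r_0\rceil+2$. For such a family of matrices of dimension at most $L^3$,
the matrix Bernstein inequality \cite{Tropp12} states that
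\[
\PP\Big(\Big\|\sum X_j\Big\|\ge t\Big)\le
2L^3\exp\Big(-\frac{t^2}{2bp+2pt/3}\Big).
\]
Summing over sublattices gives the bound $C(\sqrt{bp\ln L}+p\ln L)$. Together
with the trivial bound $b$ this proves Eq.~(\ref{conc}).

The Dirichlet eigenfunctions satisfy $|\phi|^2\le8/L^3$. Counting wave vectors in
a spherical shell shows that the projector $P_\eta$ onto $|-\nabla^2-E|\le\eta$
obeys
\begin{equation}
P_\eta(\vec r,\vec r\,)\le C\eta\qquad(1/L\le\eta\le1,\quad E_1/2\le E\le1).
\label{shell}
\end{equation}

In case (a) take $E=\R z$, $F=P_\eta$ and $\eta=1/(C\ln L)$. On the event
(\ref{conc}) we have $P_\eta SP_\eta\ge\nu P_\eta/2$. Let
$T_0=-\nabla^2-E(1+\kappa S)$, $\|\Psi\|=1$ and $f=\|T_0\Psi\|\le1$. The
imaginary part of $\langle\Psi,T_0\Psi\rangle$ gives $\|S\Psi\|\le C\sqrt f$.
Hence $\|(-\nabla^2-E)\Psi\|\le C\sqrt f$ and
$\|(1-P_\eta)\Psi\|\le C\sqrt f/\eta$. Moreover,
$\|P_\eta\Psi\|\le C\|SP_\eta\Psi\|\le C\sqrt f/\eta$. Adding the two parts
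yields $f\ge\eta^2/C$. Since $T_0$ has compact resolvent, it is invertible, and
$\|T-T_0\|\le C(w+|\I z|)$. For $z\in\mathcal R$ and large $L$ we obtain
\begin{equation}
\|G\|\le C\ln^2L\qquad(L\le1/w).
\label{shorta}
\end{equation}

In case (b) write $z(1+\nu\kappa)=E+i\gamma$ and
$K=(|-\nabla^2-E|+\Gamma)^{-1/2}$. Then
\[
KTK=K(-\nabla^2-E-i\gamma)K-z\kappa K(S-\nu)K-zK\Big(\sum_jv_j\chi_j\Big)K .
\]
As $|\gamma|\ge\Gamma$, the first term has an inverse of norm at most $\sqrt2$.
The last term has norm at most $2w/\Gamma$. For the middle term take $F=KP_1$,
so that $\|K-F\|\le1$ and $b=1/\Gamma$. For $L\ge1/\Gamma$, a sum of
Eq.~(\ref{shell}) over dyadic $\eta$ gives $p=C\ln(1/\Gamma)$. On the event
(\ref{conc}) the middle term thus has norm at most
$C|\kappa|\,[\ln(1/\Gamma)\ln L/\Gamma]^{1/2}$. For $L\le2w^{-3}$,
Eq.~(\ref{caseb}) makes the last two norms add up to less than $1/2$. Then
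$\|(KTK)^{-1}\|\le5$, and
\begin{equation}
\|G\|\le5/\Gamma\qquad(1/\Gamma\le L\le2w^{-3}).
\label{shortb}
\end{equation}

{\em Long scales.} We now show that for any fixed $S$, any $z\in\mathcal B$ and
any $A>0$,
\begin{equation}
\PP(\|G\|>A)\le\frac{CL^{24}}{w^2A^2}.
\label{wegner}
\end{equation}
The proof also covers squares whose half-widths vary from cell to cell between
$w$ and $1/2$. Equation (\ref{wegner}) replaces Wegner's estimate,
\cite{Wegner81} which relies on Hermiticity. Analyticity in the disorder has
served as a substitute for monotonicity in Hermitian problems.
\cite{Bourgain09} Our argument uses reciprocity,
$G(\vec r,\vec r\,')=G(\vec r\,',\vec r\,)$, to express the size of $G$ through
eigenvalues alone.

Consider the square of $G$, not of its modulus,
\[
M_{jj'}=\Tr\chi_jG\chi_{j'}G
=\int_jd^3r\int_{j'}d^3r'\,G(\vec r,\vec r\,')^2 .
\]
We first show that phases cannot cancel in all these integrals. Let $\Pi$ be the
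average over each cell, $G_0=(1-\nabla^2)^{-1}$, and $\|\cdot\|_2$ the
Hilbert-Schmidt norm. Comparison with the free kernel gives
$\|G_0\|_2^2\le N/8\pi$. The Poincar\'e inequality on a unit cube gives
$\|(1-\Pi)G_0\|\le\|\nabla G_0\|/\pi\le1/2\pi$. From $G=G_0+G_0(1+zU)G$ it
follows that
\[
\|(1-\Pi)G\|_2\le\|G_0\|_2+\|G\|_2/\pi .
\]
Split $G=\bar G+\tilde G$ with $\bar G=\Pi G\Pi$. By reciprocity,
$\|\tilde G\|_2^2\le2\|(1-\Pi)G\|_2^2$. On each pair of cells $\bar G$ is
constant and $\tilde G$ has mean zero, so the cross term in $M_{jj'}$ vanishes.
Therefore
\begin{equation}
\sum_{jj'}|M_{jj'}|\ge\|\bar G\|_2^2-\|\tilde G\|_2^2
=\|G\|_2^2-2\|\tilde G\|_2^2
\ge\Big(1-\frac8{\pi^2}\Big)\|G\|_2^2-\frac N\pi .
\label{nocancel}
\end{equation}
Next define the quadratic form $Q(W)=\Tr(GW)^2$ for functions $W$ that are
constant on cells. Polarization gives
\[
2M_{jj'}=Q(1+\chi_j+\chi_{j'})-Q(1+\chi_j)-Q(1+\chi_{j'})+Q(1).
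\]
At most $3N^2$ functions $W$ occur here, all with $1\le W\le3$. Since
$1-8/\pi^2>1/6$,
\begin{equation}
\|G\|^2\le\|G\|_2^2\le12N^2\max_W|Q(W)|+2N .
\label{GQ}
\end{equation}

Fix one $W$ and move the noise along the complex line $v_j\to v_j+tW_j$,
starting from a point of its support. This replaces $T$ by $T-sW$ with $s=zt$.
Within the support, $|s|\le1$. Let $s_n$ be the eigenvalues of $W^{-1}T$, with
algebraic multiplicity. The trace of a trace-class operator is the sum of its
eigenvalues (Lidskii's theorem \cite{Simon05}), so along the line
\begin{equation}
Q(W)=\sum_n(s_n-s)^{-2}.
\label{poles}
\end{equation}
The operator $T+2W$ has real part at least 1. Its inverse is thus bounded by 1,
and the resolvent identity with $G_0$ gives $\|(T+2W)^{-1}W\|_2^2\le CN$. The
squared moduli of the eigenvalues sum to at most the squared Hilbert-Schmidt
norm (Weyl's inequality \cite{Simon05}). Hence $\sum_n|s_n+2|^{-2}\le CN$. It
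follows that at most $CN$ of the $s_n$ lie in $|s_n|\le2$. The others obey
$|s_n-s|\ge|s_n+2|/4$ and contribute at most $CN$ to Eq.~(\ref{poles}). For
$B\ge CN$, the set where $|Q(W)|>B$ is therefore covered by $CN$ discs of
squared radius $CN/B$. Its area in the $t$ plane is at most $CN^2/B$. For
smaller $B$ this bound is trivial.

Now slice the support of the noise into such lines. The real parts of the $v_j$
fill a box in $\mathbb R^N$. The transverse measure of the lines that meet it is
the flux of the vector $(W_j)$ into the box, which is at most $3N/2w$ times its
volume. The same holds for the imaginary parts. Thus
$\PP(|Q(W)|>B)\le CN^4/(w^2B)$. The slicing also shows that $G$ exists almost
surely. For $A^2\ge4N$, Eq.~(\ref{wegner}) follows from Eq.~(\ref{GQ}) by taking
$B=A^2/24N^2$ and summing over $W$. For $A^2<4N$ it is trivial.

We collect these results. In case (a) let $L_0$ be a large constant,
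$w\le1/L_0$ and $A_0=C\ln^2L_0$. In case (b) let $L_0=\lceil\Gamma^{-3}\rceil$,
which is at most $2w^{-3}$, and $A_0=5/\Gamma$. In both cases
$1\le A_0\le L_0^{1/2}/64$. For every $z\in\mathcal R$,
\begin{eqnarray}
\PP(\|G\|>A_0)&\le&L_0^{-51}\qquad(L=L_0),\label{H1}\\
\PP(\|G\|>L^{40}/2)&\le&L^{-51}\qquad(L\ge L_0).\label{H2}
\end{eqnarray}
Equation (\ref{H1}), and Eq.~(\ref{H2}) for $L\le1/w$, follow from
Eqs.~(\ref{shorta}) and (\ref{shortb}). For $L\ge1/w$, Eq.~(\ref{wegner}) gives
the bound $CL^{-54}$.

\section{Multiscale Solution}

We follow the multiscale strategy of Fr\"ohlich and Spencer \cite{FS83} and of
von Dreifus and Klein, \cite{DK89} arranged so that the spectral theorem is
never used. A cube of side $L$ is called {\em regular} at $z$ with rate $m$ if
$G$ exists and
\[
\|\chi_jG\chi_{j'}\|\le e^{-m|j-j'|}\qquad\text{for }|j-j'|\ge L/4 .
\]
Otherwise it is {\em singular}. We always have $L^{-1/2}\le m\le1$ and
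$L\ge L_0$, with $L_0$ large.

Let $\Lambda'$ be a larger cube or all space. For a cell $j$ of $\Lambda'$, let
$\Lambda(j)\subset\Lambda'$ be a cube of side $L$ centered as nearly as possible
at $j$. Suppose that $\Lambda(j)$ is regular, and that $\Psi$ solves
Eq.~(\ref{wave}) in it and vanishes on $\partial\Lambda'$. Take a cutoff $g$
that drops from 1 to 0 in the second layer of cells along those faces of
$\Lambda(j)$ which are interior to $\Lambda'$. Then
$g\Psi=G_{\Lambda(j)}[T,g]\Psi$, so
\begin{equation}
\|\Psi\|_j\le CL^2\max_{j'\in\Lambda(j),\ |j-j'|\ge L/4}
e^{-m|j-j'|}\|\Psi\|_{j'} .
\label{GRI}
\end{equation}
The factor $CL^2$ is less than $e^{m|j-j'|/2}$. If these assumptions hold for
all cells within distance $D$ of $j$, we may iterate until the steps add up to
more than $D$. This gives
\begin{equation}
\|\Psi\|_j\le e^{-mD/2}\max_{|j'-j|\le D+L}\|\Psi\|_{j'} .
\label{iter}
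\end{equation}

{\em One step.} Let $\Lambda'$ have side $L'=L^2$ and
$\|G_{\Lambda'}\|\le L'^{40}$. Suppose it does not contain three singular cubes
of side $L$ at mutual distances $\ge L$. We claim that $\Lambda'$ is regular
with rate
\begin{equation}
m'=m(1-2L^{-1/4}).
\label{step}
\end{equation}
Let $\Psi=G_{\Lambda'}\chi_{j_0}f$ with $\|f\|=1$, and $r(j)=|j-j_0|$. The cells
with singular $\Lambda(j)$ have their radii $r(j)$ in two intervals of length
$6L$. Let $I$ be the union of these intervals and $[0,L]$. Let $I^+$ be the
$2L$-neighborhood of $I$ in $[0,\infty)$. Its length is at most $25L$. Define
\[
\varphi(r)=m(1-L^{-1/4})\;{\rm length}\big([0,r]\setminus I^+\big),\qquad
H=\max_je^{\varphi(r(j))}\|\Psi\|_j .
\]
If $r(j)\notin I$, Eq.~(\ref{GRI}) applies and gives
\begin{equation}
e^{\varphi(r(j))}\|\Psi\|_j\le\sigma H,\qquad \sigma=CL^2e^{-L^{1/4}/4}\ll1 .
\label{sigma}
\end{equation}
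The maximum $H$ is therefore attained at a radius in $I$. Let $J$ be the
component of $I^+$ that contains this radius. The weight $\varphi$ is constant
on $J$. Suppose $0\notin J$. The two end segments of $J$, of length $2L$, are
free of $I$. Choose a cutoff $g$ that equals 1 between their midpoints and drops
to 0 within two cell layers outside them. Then
$g\Psi=G_{\Lambda'}[T,g]\Psi$, and Eq.~(\ref{sigma}) holds on all cells that
enter the commutator. Hence $H\le CL'^{40}L'^{3/2}\sigma H<H$, which is
impossible. So $0\in J$ and $H\le\|\Psi\|\le L'^{40}$. For $r=r(j)\ge L'/4$ we
conclude that
\[
\|\Psi\|_j\le L'^{40}e^{-m(1-L^{-1/4})(r-25L)}\le e^{-m'r},
\]
as claimed.

{\em Induction.} Put $L_{n+1}=L_n^2$, $\rho_n=L_n^{-41}$ and $m_0=1/32A_0$, and
define $m_n$ by Eq.~(\ref{step}). Then $m_n\ge m_\infty\ge1/64A_0\ge
L_0^{-1/2}$. For $z_0\in\mathcal R$, consider the probability that a given cube
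of side $L_n$ is singular with rate $m_n$ at some $z\in\mathcal R$ with
$|z-z_0|\le\rho_n$. Let $q_n$ be its supremum over $z_0$. Then
\begin{equation}
q_n\le L_n^{-50}\qquad\text{for all }n .
\label{qn}
\end{equation}
For $n=0$ this follows from Eqs.~(\ref{H1}), (\ref{stab}) and (\ref{CT}). Cubes
at distance $L_n>2r_0$ are independent. The step above, with Eqs.~(\ref{H2}) and
(\ref{stab}), therefore gives
\[
q_{n+1}\le(L_{n+1}^3q_n)^3+L_{n+1}^{-51}\le L_{n+1}^{-66}+L_{n+1}^{-51}
\le L_{n+1}^{-50}.
\]

{\em Decay of all modes.} Cover $\mathcal R$ by $CL_n^{82}$ discs of radius
$\rho_n$ centered in $\mathcal R$. Two given cubes at distance $\ge L_n$ are
singular at a common $z\in\mathcal R$ with probability at most
$CL_n^{82}q_n^2\le CL_n^{-18}$. This is the step that needs the power $A^{-2}$
in Eq.~(\ref{wegner}). Fix a cell $j_0$. There are at most $CL_n^6$ cells with
$3L_n\le|j-j_0|\le9L_{n+1}$. By the Borel-Cantelli lemma, almost surely and for
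all large $n$, there is no $z\in\mathcal R$ at which $\Lambda(j_0)$ and one of
these $\Lambda(j)$ are both singular. This holds for all $j_0$ at once.

Let $\Psi$ be a mode with $z\in\mathcal R$, and choose $j_0$ with
$\|\Psi\|_{j_0}>0$. Then $\Lambda(j_0)$ is singular for all large $n$, since
otherwise Eq.~(\ref{GRI}) would force $\|\Psi\|_{j_0}=0$. All the surrounding
cubes are thus regular. For $6L_n\le|j-j_0|\le6L_{n+1}$, Eq.~(\ref{iter}) with
$D=|j-j_0|/2$ bounds $\|\Psi\|_j$ by a polynomial times
$e^{-m_\infty|j-j_0|/4}$. This proves part (i), with $\xi=300A_0$.

{\em Existence of modes.} In a Hermitian problem existence would now follow
from the spectral theorem. Here we construct the modes. We start from a cavity
and follow its eigenvalue through all scales. From now on constants may depend
on all parameters, but not on the scale.

Let $k=\sqrt{z_*}$ and $R=(l\pi+\alpha)/k$. By assumption $R$ is real and larger
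than $r_0$. Consider the ideal medium with $U_*=1$ for $r<R$ and $U_*=1+\kappa$
for $r>R$. Take $r\Psi_*=\sin kr$ inside and $r\Psi_*\propto e^{i\mu kr}$
outside. The matching condition is $\cot kR=i\mu$, which holds by
Eq.~(\ref{rays}). Since $\vartheta_l<\arg(1+\kappa)$, the function $\Psi_*$
decays and $z_*$ lies in the half plane $\I[z(1+\kappa)]>0$. In this half plane
$T_*(z)$ is a relatively compact perturbation of an invertible operator. It is
itself invertible if also $\I z>0$. By the analytic Fredholm theorem, $z_*$ is
an isolated pole of $T_*^{-1}$. Choose a circle around $z_*$, of radius less
than $\tau/2$, on which $T_*$ is invertible. We take it so small that the disc
of twice its radius lies inside both $\mathcal R$ and the half plane.

Let $\Lambda_n$ be the cube of side $L_n$ at the origin. For $0<w'\le w$ and a
large $n_0$, let $\mathcal E$ be the event that throughout $\Lambda_{n_0}$
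\begin{itemize}
\item $|\R v_j|,|\I v_j|\le w'$, and
\item $1+\kappa S=U_*$ outside the shell $|r-R|\le w'$.
\end{itemize}
This event has positive probability. Indeed, the ball and its complement are
both unions of spheres of radius $r_0$. It suffices to have sphere centers
densely in one region and none in the other.

On $\mathcal E$, continue the medium by $1+\kappa$ outside $\Lambda_{n_0}$. Since
$H^2$ functions are bounded, the resulting operator $\tilde T$ differs from
$T_*$ by $O(\sqrt{w'})$ as a map from $H^2$ to $L^2$, uniformly in $n_0$. As
$w'\to0$, $\tilde T^{-1}$ stays bounded on the circle, while
$\|\tilde T(z_*)\Psi_*\|\to0$. By the maximum principle, $\tilde T^{-1}$ has a
pole $z_{n_0}$ inside the circle once $w'$ is small. We fix such a $w'$,
independent of $n_0$.

The mode at $z_{n_0}$ decays exponentially, uniformly in $n_0$. To see this,
replace $U$ by $1+\kappa$ for $r\le R+1$ and treat the difference as a source.
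The modified medium has $\I(zU)\ge1/C$ everywhere, so $\|G\|\le C$ and
Eq.~(\ref{CT}) applies. Cutting the mode off near $\partial\Lambda_{n_0}$, we
obtain for $n=n_0$ a function $\Phi_n$ supported inside $\Lambda_n$ with
\begin{equation}
\|T(z_n)\Phi_n\|\le e^{-L_n/C}\|\Phi_n\| .
\label{quasi}
\end{equation}

For $n\ge n_0$ define $z_{n+1}$ as an eigenvalue of $\Lambda_{n+1}$ nearest to
$z_n$, with a fixed rule for ties. Thus $z_n$ depends only on the medium in
$\Lambda_n$. We require two properties for every $n\ge n_0$.

(A) With $L=L_{n+1}$, the set of $z\in\mathcal B$ where
$\|G_{\Lambda_{n+1}}(z)\|>L^{50}/2$ has area at most $L^{-75}$.

(B) If $z_n\in\mathcal R$, then every cube of side $L_n$ at distance $\ge L_n$
from $\Lambda_n$ and within $10L_{n+1}$ of the origin is regular for all
$z\in\mathcal R$ with $|z-z_n|\le\rho_n$.

Conditioned on $\mathcal E$, Eq.~(\ref{wegner}) holds with $w'$ in place of $w$.
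The mean area in (A) is then at most $CL^{-76}$, so (A) fails with probability
at most $C/L_{n+1}$. The cubes in (B) are independent of $\mathcal E$ and $z_n$.
By Eq.~(\ref{qn}), (B) fails with probability at most $CL_n^{-44}$. For large
$n_0$ these numbers sum to less than one. Hence $\mathcal E$, (A) and (B) hold
together, for all $n$, with positive probability.

On this event assume Eq.~(\ref{quasi}) at scale $n$, and write $L=L_{n+1}$ and
$G=G_{\Lambda_{n+1}}$. Then $\|G(z_n)\|>L^{50}$. Suppose that every circle
around $z_n$ of radius at most $L^{-24}$ contained a point with $\|G\|>L^{50}$.
By Eq.~(\ref{stab}), each such point is the center of a disc of radius
$E_1L^{-50}$ on which $\|G\|>L^{50}/2$. These discs would cover an area of at
least $L^{-74}/C$, contrary to (A). So $\|G\|\le L^{50}$ on one of the circles.
By the maximum principle this circle encloses a pole, and
\[
|z_{n+1}-z_n|\le L_n^{-48}.
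\]
It follows that $z_{n+1}\in\mathcal R$, and that $|z_{n+1}-z_{n'}|\le\rho_{n'}$
for all $n_0\le n'\le n$. Property (B) thus applies to $z_{n+1}$ at all these
scales. For the normalized mode $\Psi_{n+1}$ of $\Lambda_{n+1}$,
Eq.~(\ref{iter}) gives
\begin{equation}
\|\Psi_{n+1}\|_j\le e^{-m_\infty|j|/4}\qquad(|j|\ge6L_{n_0}).
\label{tight}
\end{equation}
A cutoff near $\partial\Lambda_{n+1}$ yields Eq.~(\ref{quasi}) at scale $n+1$,
which closes the induction.

The $z_n$ converge to a point $z$ with $|z-z_*|<\tau$. The $\Psi_n$ are bounded
in $H^1$ and have the uniform tails (\ref{tight}). A subsequence therefore
converges in $L^2$ to a normalized mode of the infinite medium. More than half
of its weight lies within $6L_{n_0}$ of the origin. By the ergodic theorem,
lattice translates of our event occur almost surely with positive density.
Distant translates give distinct modes. This proves part (ii).

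\section{Discussion}
\label{disc}

We begin with the extent of the localized spectrum. Let
$\beta=-\I\alpha=\frac12\ln|(\mu+1)/(\mu-1)|$. Equation (\ref{rays}) gives
\[
\vartheta_l=2\arctan\frac{\beta}{l\pi+\R\alpha},\qquad
0<\vartheta_l-\vartheta_{l+1}\le\frac{\pi\vartheta_l^2}{2\beta}.
\]
The rays $\arg z=-\vartheta_l$ accumulate at the edge of highest gain. In case
(a) infinitely many of them cross $\mathcal R$, and $\mathcal R$ contains the
rim of the spectrum, $\I z\le Cw$. The depth $1/(C\ln^2w)$ of this region is far
larger than $w$, and $\xi$ does not depend on $w$. The localized modes are
therefore produced by the scatterers and are not a tail of the added noise.

In case (b), $\beta\approx\frac12\ln(4/|\kappa|)$ is large, so the last
condition in part (ii) holds automatically. The rays fill the wedge
(\ref{wedge}) with spacing $O(|\kappa|^2)$. If $\I\kappa$ is of order
$|\kappa|$ and $w$ is a power of $|\kappa|$, the strip left out by
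Eq.~(\ref{caseb}) is a fraction $O(|\kappa|\ln^2|\kappa|)$ of the area of the
wedge in $\mathcal B$. This fraction still vanishes for noise as weak as
$w=\exp(-|\kappa|^{-1/2})$. Applying the theorem to a countable set of values
of $\Gamma$, we find for every mode outside the strip
\begin{equation}
\xi\le C/|\gamma(z)| .
\label{xi}
\end{equation}

The elastic mean free path obeys $1/\ell=O(|\kappa|^2)$ in the Born
approximation. On this scale the strip has width $1/\ell$, up to logarithms. A
mobility edge, if there is one, must lie within it. For modes with $|\gamma|$ of
order $|\kappa|$, Eq.~(\ref{xi}) gives $\xi/\ell=O(|\kappa|)$. Confinement on a
scale below $\ell$, which FLK found for the averaged intensity, thus holds for
the tails of individual modes. The lossless case is expected to be very
different. For the Hermitian lattice model in $d\ge3$, a recent preprint reports
absolutely continuous spectrum at weak disorder. \cite{OAI26}

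These results bear directly on random lasers. Take a weakly scattering medium in
which phase 1 amplifies, $\I\epsilon_1<0$, while the average absorbs, with
\[
\frac{\I\bar\epsilon}{|\bar\epsilon|}\ge
C|\kappa|^2\ln\frac1{|\kappa|}\ln\frac1w .
\]
A growing mode in $\mathcal B$ has $\I\omega^2>0$ for $\R\omega>0$, and hence
$\gamma\ge\I\bar\epsilon\;\R\omega^2/c^2$. It lies in a region of type (b). So
{\em every} growing mode in the band is localized, with
$\xi\le C|\bar\epsilon|/\I\bar\epsilon$. Such modes exist, because all rays with
$\vartheta_l<-\arg\epsilon_1$ have $\I\omega>0$. The modes we construct sit in
rare regions filled with the amplifying phase. They resemble the tail states of
Refs.~\onlinecite{Izyumov99,Sil01} and the cavities of
Ref.~\onlinecite{Apalkov02}. Part (i) shows that tunneling between the
infinitely many such regions does not delocalize them.

FLK excluded AL because a vanishing diffusion constant does not solve their
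selfconsistency equations when loss or gain is present. That argument concerns
the averaged intensity. Our theorem shows that it does not carry over to the
modes. We do not calculate the diffusion constant, and a diffusive description
may remain accurate for the bulk of the spectrum. The duality between loss and
gain \cite{Paasschens96} is exact for the modes. Complex conjugation of
Eq.~(\ref{wave}) exchanges loss and gain and leaves $|\Psi|^2$ unchanged.

The result has the following limits. We need $w>0$, so the strictly two-valued
medium is not covered. Nothing is claimed inside the strip, which may hold most
of the modes by number. The length $\xi$ bounds the decay of the tails, not the
size of the core of a mode. The constants are far from optimal. As in
Ref.~\onlinecite{FLK06}, the waves are scalar, the gain is linear, and the
dielectric constants do not depend on frequency.

\section{Conclusion}

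We have shown that truly localized modes exist in a 3-dimensional dielectric
with loss or gain, however weakly it scatters. They are present whenever
scatterers and background differ in loss angle and the medium carries some
sub-wavelength noise. At any contrast they include the modes of highest gain. At
weak contrast they occupy all of the complex spectrum except a strip around the
averaged medium, and their decay length can be much shorter than $\ell$. The
proof combines a resonance bound derived from reciprocity with a multiscale
construction of the eigenvalues. Polarization, gain saturation, and the nature
of the modes inside the strip remain open.

\end{document}
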